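\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\closure}[1]{\left\langle #1 \right\rangle}
\newcommand{\Qbar}{\overline{Q}_L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convex cones and convex geometries]{Convex cones and the spheres associated with convex geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Hsiao and Provan attached to each meet-distributive lattice a regular CW sphere whose barycentric subdivision is polytopal and whose flag numbers are determined by the lattice. We give a short proof of their theorem by exhibiting the cells as convex cones, each defined by sign conditions on coordinates, intersected with the unit sphere. The argument also produces explicit vertices for the polytope.
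\end{abstract}

\maketitle

\section{Introduction}

The intersection lattice of a real hyperplane arrangement determines how many faces the arrangement has, by a theorem of Zaslavsky \cite{Z}, and also how many chains of faces \cite{BS,BER}. The second statement can be written as one identity of quasisymmetric functions \cite{BHW}. Billera, Hsiao and Provan \cite{BHP} found a counterpart for convex geometries. From a meet-distributive lattice $L$ they formed a poset $Q_L$ of signed closed sets. Their main result is that $Q_L$ describes a regular CW sphere, that the barycentric subdivision of this sphere comes from a crosspolytope by stellar subdivisions and is polytopal, and that the same quasisymmetric identity holds \cite[Theorems 3.5, 3.2 and 4.2]{BHP}.

We give a simpler proof of this result. The proof in \cite{BHP} reaches the cells last. It triangulates a simplex by induction, adapts the induction to the crosspolytope, takes as cells the stars of vertices in subcomplexes, and then computes their boundaries. Our observation is that the cells can be written down at the outset: each is the spherical section of an orthant times a linear space. The CW sphere then needs no triangulation, induction or shelling. Once it is available, its barycentric subdivision can be recognized by looking only at edges.

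We first recall the objects involved. Let $[n]=\{1,\dots,n\}$, with $n\ge1$.

\begin{definition}
A {\em convex geometry} on $[n]$ is a closure operator $S\mapsto\closure{S}$ with $\closure{\emptyset}=\emptyset$ that satisfies the {\em anti-exchange} axiom: if $B$ is closed and $i,j\notin B$ are distinct, then $i\in\closure{B\cup\{j\}}$ and $j\in\closure{B\cup\{i\}}$ do not both hold. A point $i$ of a closed set $A$ is {\em extreme} if $A\setminus\{i\}$ is closed, and $\ext(A)$ denotes the set of such points.
\end{definition}

Throughout, $L$ is the lattice of closed sets under inclusion. Every finite meet-distributive lattice with $n$ join-irreducibles has this form \cite{E}. We use two standard facts \cite{EJ}. For $A\in L$,
\begin{align}
\closure{S}=A \quad&\Longleftrightarrow\quad \ext(A)\subseteq S\subseteq A, \label{gen}\\
B\in L,\ B\subseteq A \quad&\Longrightarrow\quad B\cap\ext(A)\subseteq\ext(B). \label{her}
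\end{align}
The second holds because $B\setminus\{i\}=B\cap(A\setminus\{i\})$. In the first, the forward implication is immediate. For the converse it suffices to see that each point $i$ of a minimal generating set $T$ of $A$ is extreme. Take a maximal closed $B$ with $T\setminus\{i\}\subseteq B\subseteq A\setminus\{i\}$. Any $j\in A\setminus B$ other than $i$ would violate anti-exchange, so $B=A\setminus\{i\}$. Note that \eqref{gen} gives
\begin{equation}\label{join}
\ext\closure{\{i\}}=\{i\},\qquad
\ext\closure{A\cup B}\subseteq\ext(A)\cup\ext(B)\quad(A,B\in L).
\end{equation}

\begin{definition}[\cite{BHP}]
A {\em signed closed set} is a pair $(A,\varepsilon)$ with $A\in L$ and $\varepsilon:\ext(A)\to\{\pm1\}$. Put $(B,\delta)\le(A,\varepsilon)$ if $B\subseteq A$ and $\delta,\varepsilon$ agree wherever both are defined; this is transitive by \eqref{her}. Let $Q_L$ be this poset with a maximum $\hat1$ adjoined, and let $\Qbar$ be the subposet of pairs with $A\ne\emptyset$. The simplicial complex of chains of $\Qbar$ is denoted $\pm\Delta$.
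\end{definition}

Partial functions that agree pairwise have a common extension. A chain of signed closed sets is therefore a chain of $L$ signed by a single function $[n]\to\{\pm1\}$, which is how the faces of $\pm\Delta$ are defined in \cite{BHP}.

For distributive $L$, the poset $Q_L$ was introduced by Hsiao \cite{H}. Saliola and Thomas \cite{ST} later extended the CW sphere and its enumeration to oriented interval greedoids. Both papers obtain the sphere by shelling. In the distributive case, the vectors $v_p$ used below are the signed antichains that span the enriched chain polytope of Ohsugi and Tsuchiya \cite{OhT}, and Okada and Tsuchiya \cite{OkT} triangulate that polytope by chains of them.

The sphere is constructed in \S2, and its barycentric subdivision is identified in \S3. Chains are counted in \S4, where the method remains that of \cite{BER,BHP}.

\section{The CW sphere}

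For a signed closed set $p=(A,\varepsilon)$, define the convex cone
\[
K_p=\{x\in\R^n \mid \supp(x)\subseteq A,\ \ \varepsilon_ix_i\ge0 \text{ for all } i\in\ext(A)\}.
\]
Its relative interior $K_p^\circ$ is obtained by making the inequalities strict, and contains
\[
v_p=\sum_{i\in\ext(A)}\varepsilon_ie_i,
\]
where $e_1,\dots,e_n$ are the unit vectors. In the other direction, given $x\in\R^n$, let $B=\closure{\supp(x)}$. The coordinates $x_i$ with $i\in\ext(B)$ are nonzero by \eqref{gen}. Let $\delta$ record their signs, and call $\tau(x)=(B,\delta)$ the {\em type} of $x$.

\begin{lemma}\label{type}
We have $x\in K_p^\circ$ if and only if $\tau(x)=p$, and $x\in K_p$ if and only if $\tau(x)\le p$.
\end{lemma}

\begin{proof}
The first assertion restates \eqref{gen}. For the second, let $p=(A,\varepsilon)$ and $\tau(x)=(B,\delta)$. As $A$ is closed, $\supp(x)\subseteq A$ is equivalent to $B\subseteq A$. Assume this, and let $i\in\ext(A)$. If $i\in\ext(B)$, then $\varepsilon_ix_i\ge0$ says that $\varepsilon_i=\delta_i$. Otherwise $i\notin B$ by \eqref{her}, so $x_i=0$ and the inequality holds automatically.
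\end{proof}

A finite family of closed topological balls in a Hausdorff space is a {\em regular CW decomposition} if their interiors partition the space and the boundary of each is a union of members. Its {\em face poset} is the family ordered by inclusion. The complex of chains of this poset is its {\em barycentric subdivision}, which is homeomorphic to the space \cite[\S4.7]{OM}.

\begin{theorem}\label{sphere}
The sets $C_p=K_p\cap S^{n-1}$, $p\in\Qbar$, form a regular CW decomposition $\Sigma_L$ of the unit sphere $S^{n-1}$. Its face poset is $\Qbar$, and so its barycentric subdivision is $\pm\Delta$.
\end{theorem}

\begin{proof}
By Lemma \ref{type}, the nonempty sets $C_p^\circ=K_p^\circ\cap S^{n-1}$ partition the sphere, and $C_p=\bigcup_{q\le p}C_q^\circ$. Hence $C_q\subseteq C_p$ exactly when $q\le p$, and $C_p\setminus C_p^\circ=\bigcup_{q<p}C_q$.

It remains to see that $C_p$ is a ball with interior $C_p^\circ$. For $p=(A,\varepsilon)$, it is an intersection of one or more closed hemispheres of the unit sphere of $\R^A$, each having $w=v_p/\|v_p\|$ in its interior. Stereographic projection from $-w$ turns these into closed Euclidean balls with a common interior point. It thus carries $C_p$ to a convex body in $\R^{|A|-1}$, and $C_p^\circ$ to the interior of that body.
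\end{proof}

In the barycentric subdivision, $C_p$ becomes the complex of chains of elements $q\le p$. This is the cell assigned to $p$ in \cite[\S3.2]{BHP}, so $\Sigma_L$ is the same CW complex as the one built there.

For example, take three collinear points $a,b,c$, with $b$ in the middle, so that $\{a,c\}$ is the only set that is not closed. The maximal cells are the four lunes cut from $S^2$ by the planes $x_a=0$ and $x_c=0$. Each is a quadrilateral, whose vertices are the two poles $\pm e_b$, one of $\pm e_a$ and one of $\pm e_c$.

\begin{remark}
The cones $K^\circ_{(A,\varepsilon)}$ are the connected components of what remains of $\R^A$ when the subspaces $\R^B$, for closed $B\subsetneq A$, are removed. The faces of a hyperplane arrangement arise from its flats by the same rule, which accounts for the analogy between the two settings.
\end{remark}

\section{The barycentric subdivision}

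Theorem \ref{sphere} gives an easy test for a complex to be $\pm\Delta$.

\begin{lemma}\label{test}
Let $\Gamma$ be a simplicial complex homeomorphic to $S^{n-1}$, with vertex set contained in $\Qbar$. If every edge of $\Gamma$ joins comparable elements, then $\Gamma=\pm\Delta$.
\end{lemma}

\begin{proof}
The faces of $\Gamma$ are chains, so $\Gamma$ is a subcomplex of the $(n-1)$-sphere $\pm\Delta$. A proper subset of that sphere embeds in $\R^{n-1}$, whereas $S^{n-1}$ does not, by the Borsuk--Ulam theorem.
\end{proof}

\subsection{Stellar subdivisions}

The {\em stellar subdivision} of a simplicial complex at a nonempty face $\sigma$, with new vertex $v$, removes the faces containing $\sigma$ and adds the sets $\eta\cup\{v\}$ for which $\eta\not\supseteq\sigma$ and $\eta\cup\sigma$ was a face. It preserves the homeomorphism type, and if $\sigma$ is a vertex it only renames that vertex. Every added face contains $v$, so
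\begin{equation}\label{never}
\text{a nonface on existing vertices never becomes a face.}
\end{equation}

The boundary complex $O_n$ of the crosspolytope consists of the subsets of $\{\pm e_1,\dots,\pm e_n\}$ containing no opposite pair. Each $p=(A,\varepsilon)\in\Qbar$ gives a face $\sigma_p=\{\varepsilon_ie_i\mid i\in\ext(A)\}$. We subdivide these in the order used in \cite{BHP}, which goes back to Provan \cite{P}.

\begin{theorem}\label{stellar}
List $\Qbar$ so that $(A,\varepsilon)$ precedes $(B,\delta)$ whenever $A\supsetneq B$. Starting from $O_n$, subdivide at each $\sigma_p$ in turn, calling the new vertex $p$. The resulting complex is $\pm\Delta$.
\end{theorem}

\begin{proof}
Since $\sigma_q\subseteq\sigma_p$ implies $q\le p$, the face $\sigma_p$ survives until its turn. By \eqref{join}, each original vertex is some $\sigma_p$ and gets renamed. We thus end with an $(n-1)$-sphere on the vertex set $\Qbar$.

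Suppose that $p=(A,\varepsilon)$ and an earlier vertex $q=(B,\delta)$ span an edge of this sphere. By \eqref{never} and the subdivision rule, $\sigma_p\cup\{q\}$ was a face just before step $p$, hence also just after step $q$. So $\sigma_p\cup\sigma_q$ was a face just before step $q$. It contains no opposite pair, so $\varepsilon$ and $\delta$ agree where both are defined. By \eqref{join}, it contains $\sigma_r$ for some signing $r$ of $\closure{A\cup B}$. As $\sigma_r$ had not yet been removed, $r$ does not precede $q$, which forces $\closure{A\cup B}=B$. Hence $p\le q$, and Lemma \ref{test} applies.
\end{proof}

Restricting to the facet $\{e_1,\dots,e_n\}$ shows that the complex of chains of $L\setminus\{\emptyset\}$ comes from a simplex by stellar subdivisions, which is \cite[Theorem 2.1]{BHP}.

\subsection{The polytope}

A stellar subdivision of the boundary of a simplicial polytope is again such a boundary \cite{ES}, so Theorem \ref{stellar} already shows that $\pm\Delta$ is polytopal. The following alternative uses neither result and supplies coordinates. The use of powers of $3$ is borrowed from Devadoss's realization of graph associahedra \cite{D}, which builds on work of Shnider and Stasheff.

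\begin{theorem}\label{polytope}
Put $c_A=3^{|A|-n-1}$. The convex hull $P$ of the points
\[
u_p=\frac{v_p}{|\ext(A)|-c_A},\qquad p=(A,\varepsilon)\in\Qbar,
\]
is a simplicial $n$-polytope with boundary complex $\pm\Delta$.
\end{theorem}

\begin{proof}
The $u_p$ are distinct and include positive multiples of all $\pm e_i$, so $0$ is interior to $P$. Fix a facet, defined by the inequality $y\cdot x\le1$. For each $p=(A,\varepsilon)$, the relation $y\cdot u_p\le1$ reads
\begin{equation}\label{ineq}
\sum_{i\in\ext(A)}(1-\varepsilon_iy_i)\ge c_A .
\end{equation}
Set $t_i=1-|y_i|$. Since the signs are arbitrary, $\sum_{i\in\ext(A)}t_i\ge c_A$ for all nonempty $A\in L$. In particular every $t_i>0$, by \eqref{join}. If $u_p$ lies on the facet, the terms in \eqref{ineq} are therefore positive with sum $c_A<1$, so each $\varepsilon_i$ is the sign of $y_i$.

Now let $u_p$ and $u_q$ both lie on the facet, with $p=(A,\varepsilon)$ and $q=(B,\delta)$. Their signs agree with those of $y$, hence with each other. For $D=\closure{A\cup B}$, \eqref{join} gives
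\[
c_D\le\sum_{i\in\ext(D)}t_i\le\sum_{i\in\ext(A)}t_i+\sum_{i\in\ext(B)}t_i=c_A+c_B<3\max(c_A,c_B).
\]
Thus $D=A$ or $D=B$, and $p,q$ are comparable. The vertices of each facet consequently form a chain, so there are at most $n$ of them. Hence $P$ is simplicial, and Lemma \ref{test} applies.
\end{proof}

\begin{remark}
A regular CW sphere whose barycentric subdivision is a PL sphere has a dual regular CW sphere, with the opposite face poset \cite[Proposition 4.7.26]{OM}. Since $\pm\Delta$ is polytopal, this applies to $\Sigma_L$. The dual is the sphere that \cite[\S3.3]{BHP} attaches to the join-distributive lattice $L^*$ opposite to $L$, and its poset is $Q_{L^*}=(Q_L)^*$.
\end{remark}

\section{Enumeration of chains in $Q_L$}

For a graded poset $R$ with $\hat0$, $\hat1$, rank function $\rho$ and M\"obius function $\mu$, put
\[
\nu(R)=\sum_{t\in R}(-1)^{\rho(t)}\mu(\hat0,t).
\]
To a chain $c=\{\hat0=t_0<\dots<t_k=\hat1\}$ with rank jumps $a_j=\rho(t_j)-\rho(t_{j-1})$, attach $M_c=\sum_{i_1<\dots<i_k}x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}$. Ehrenborg's quasisymmetric function \cite{Eh} and its image under Stembridge's map $\vartheta$ \cite{S} are
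\[
F_R=\sum_cM_c,\qquad
\vartheta(F_R)=\sum_c\nu([t_0,t_1])\cdots\nu([t_{k-1},t_k])\,M_c .
\]
This description of $\vartheta$ comes from \cite{ABS} and is the one used in \cite{BHP}.

If $B\subsetneq A$ are closed, then $B$ misses an extreme point of $A$ by \eqref{gen}, so $L$ is graded by cardinality. Since chains of signed closed sets are signed chains of $L$, the poset $Q_L$ is graded as well, with $(A,\varepsilon)$ of rank $|A|$ and $\hat1$ of rank $n+1$. Intervals below are taken in $L^*$.

\begin{proposition}\label{count}
The number of chains of $Q_L$ that are signings of a given chain $\emptyset=A_0\subsetneq\dots\subsetneq A_k$ of closed sets is $\prod_{j=1}^k\nu([A_j,A_{j-1}])$.
\end{proposition}

\begin{proof}
A signing is a choice of signs on $\bigcup_j\ext(A_j)$. By \eqref{her}, a point of this union is extreme in the first $A_j$ that contains it, so the sets $\ext(A_j)\setminus A_{j-1}$ partition the union. It is thus enough to show that $\nu([A,B])=2^{|\ext(A)\setminus B|}$ for closed $B\subseteq A$.

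The sets $A\setminus S$ with $S\subseteq\ext(A)$ are closed, being intersections of closed sets. Put $m(A\setminus S)=(-1)^{|S|}$ for these, and $m(D)=0$ for all other closed $D\subseteq A$. Then
\[
\sum_{D\in[A,B]}m(D)=\sum_{S\subseteq\ext(A)\setminus B}(-1)^{|S|},
\]
which by \eqref{gen} is $1$ for $B=A$ and $0$ otherwise. So $m(D)=\mu(A,D)$, and $\nu([A,B])$ counts the subsets of $\ext(A)\setminus B$.
\end{proof}

\begin{theorem}
Let $L^*\cup\{\hat0\}$ be the join-distributive lattice $L^*$ with a new minimum adjoined. Then
\[
2F_{Q_{L^*}}=\vartheta\big(F_{L^*\cup\{\hat0\}}\big).
\]
\end{theorem}

\begin{proof}
Forgetting signs takes each chain from bottom to top of $Q_{L^*}$ to a chain $c=\{\hat0<A_k<\dots<A_0=\emptyset\}$ of $L^*\cup\{\hat0\}$ with the same rank jumps. By Proposition \ref{count}, the weight of $c$ on the right side is $\nu([\hat0,A_k])$ times its number of preimages. The interval $[\hat0,A_k]$ has the single atom $[n]$, so $\mu(\hat0,t)=0$ in ranks above $1$, and $\nu([\hat0,A_k])=2$.
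\end{proof}

\end{document}
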